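\documentclass[12pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1:}}
\newcommand{\pfclaim}[1]{\par\noindent{\bf Proof of Claim #1:}}
\newcommand{\done}{\ $\Box$\par\medskip}
\newcommand{\pre}{\trianglelefteq}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Fam}{{\rm Fam}}
\newcommand{\Fin}{{\rm Fin}}
\newcommand{\res}{{\rm res}}
\newcommand{\tp}{{\rm top}}

\begin{document}

\title{Better-quasi-ordering infinite graphs of bounded tree-width by the topological minor relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robertson conjectured that finite graphs with no subdivision of a long doubled path are well-quasi-ordered by the topological minor relation. Liu proved the conjecture in his thesis, and Liu and Thomas gave a self-contained proof for graphs of bounded tree-width.

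We extend the bounded tree-width theorem to graphs of arbitrary cardinality and strengthen its conclusion to better-quasi-ordering. The result contains Nash-Williams' theorem on infinite trees. It allows vertex labels, and every edge can be required to map to a path of length $1$ modulo a given integer. Combining it with Liu's theorem, we extend Robertson's conjecture to all graphs in which only finitely many edges lie in blocks of large tree-width. We also prove an analogue of the bounded tree-width theorem for strong immersions of bounded vertex congestion.
\end{abstract}

\section{Introduction}

Unless we say otherwise, a graph may have any cardinality, and it may have loops and parallel edges. A \emph{homeomorphic embedding} $\eta$ of $G$ in $G'$ consists of an injection $\eta:V(G)\to V(G')$, a path $\eta(e)$ between $\eta(u)$ and $\eta(v)$ for each non-loop edge $e=uv$, and a cycle $\eta(e)$ through $\eta(v)$ for each loop $e$ at $v$, such that
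\begin{itemize}
\item[(E1)] the subgraphs $\eta(e)$ are pairwise edge-disjoint, and $\eta(v)$ lies on $\eta(e)$ only if $v$ is an end of $e$, and
\item[(E2)] each vertex outside $\eta(V(G))$ lies on at most one $\eta(e)$.
\end{itemize}
When $\eta$ exists, $G$ is a \emph{topological minor} of $G'$. If the vertices are labelled by maps $\phi,\phi'$ into a quasi-order $Q$, then $\eta$ \emph{respects labels} if $\phi(v)\le_Q\phi'(\eta(v))$ for all $v\in V(G)$.

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence $q_1,q_2,\dots$ in it has $q_i\le q_j$ for some $i<j$. A \emph{better-quasi-order} (bqo) satisfies a stronger condition, recalled in Section~\ref{sec:bqo}, which is preserved when one passes to infinite subsets or sequences.

Kruskal \cite{kruskal} proved that finite trees are well-quasi-ordered by the topological minor relation, and Mader \cite{mader} proved the same for finite graphs with boundedly many disjoint cycles. For all finite graphs the statement is false, although it holds for minors \cite{rs20}. The \emph{Robertson chain} of length $k$ is a path of length $k$ with every edge doubled. Robertson conjectured that excluding one such chain restores well-quasi-ordering. Ding \cite{ding96} proved this when the chain is excluded as a minor. The conjecture itself was proved by Liu, in the following labelled form.

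\begin{theorem}[Liu \cite{liu}; see {\cite[Conjecture 1.2]{lt}}]\label{thm:liu}
Let $k$ be a positive integer and $Q$ a wqo. The finite $Q$-labelled graphs with no Robertson chain of length $k$ as a topological minor are well-quasi-ordered by label-respecting homeomorphic embeddings.
\end{theorem}

The main theorem of Liu and Thomas \cite[Theorem 1.3]{lt}, which is our starting point, is the case of Theorem~\ref{thm:liu} in which the tree-width is bounded.

Less is known for infinite graphs. Nash-Williams \cite{nw65} introduced better-quasi-ordering to extend Kruskal's theorem to all trees, and Laver \cite{laver} added labels. Jia \cite{jia}, extending a theorem of Ding \cite{ding92}, proved that graphs with no long path are better-quasi-ordered by the subgraph relation. Under the minor relation, Thomas showed that infinite graphs are not well-quasi-ordered \cite{t88}, but that those of bounded tree-width are better-quasi-ordered \cite{t89}. We prove the counterpart of the last theorem for topological minors.

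Labels from an arbitrary wqo cannot be allowed on infinite graphs: Rado's example \cite{rado} gives a counterexample with no edges at all. We therefore call $(Q,Q_0)$ a \emph{label pair} if $Q$ is a wqo and $Q_0$ is a possibly empty subset of $Q$ that is a bqo. A $Q$-labelling is \emph{admissible} if all but finitely many vertices have labels in $Q_0$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $k,w,m$ be positive integers. Let $\G$ be the class of all graphs, finite or infinite, of tree-width at most $w$ with no Robertson chain of length $k$ as a topological minor. Order labelled graphs by the existence of a label-respecting homeomorphic embedding in which the image of every edge has length congruent to $1$ modulo $m$.
\begin{enumerate}
\item For every bqo $Q$, the $Q$-labelled members of $\G$ are better-quasi-ordered.
\item For every label pair, the admissibly labelled members of $\G$ are well-quasi-ordered.
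\end{enumerate}
\end{theorem}

The theorem of Liu and Thomas is Statement 2 for finite graphs and $m=1$. The case $k=1$ gives the theorems of Nash-Williams and Laver for unrooted trees. To our knowledge, Statement 1 and the condition on lengths are new even for finite graphs.

Excluding a finite planar minor bounds the tree-width, by \cite{rs5} and the compactness of tree-width \cite{thomassen}. This gives a corollary.

\begin{corollary}
For every finite planar graph $J$, Theorem~\ref{thm:main} holds with ``of tree-width at most $w$'' replaced by ``with no $J$ minor''.
\end{corollary}

In particular, the results of \cite{mader} and \cite{ding96} extend to infinite graphs. Jia's theorem on subgraphs also follows: if the graphs have no path of length $k$ and we take $m=k$, then every edge is mapped to an edge.

Theorem~\ref{thm:main} does not contain Theorem~\ref{thm:liu}, which has no bound on the tree-width. Using both, we prove the following extension of Theorem~\ref{thm:liu}. Its hypothesis on blocks holds for every finite graph and for every graph of tree-width at most $w$.

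\begin{theorem}\label{thm:blocks}
Let $k,w$ be positive integers and $(Q,Q_0)$ a label pair. Consider the admissibly labelled graphs that have no Robertson chain of length $k$ as a topological minor, and in which only finitely many edges lie in blocks of tree-width greater than $w$. These graphs are well-quasi-ordered by label-respecting homeomorphic embeddings.
\end{theorem}

We do not know whether the hypothesis on blocks can be dropped. Dropping it would well-quasi-order the countable subcubic graphs by minors. As far as we know, this case of Thomas' conjecture on countable graphs \cite{t89} is open; see \cite{ajkp,geo} for related problems.

Our method applies to a whole sequence of relations. For a positive integer $c$, define a \emph{$c$-embedding} by replacing ``at most one'' with ``at most $c$'' in (E2). Composing two $c$-embeddings and shortening the resulting trails gives a $c$-embedding, so we obtain a quasi-ordering. Omitting (E2) altogether defines strong immersion, which Nash-Williams conjectured to well-quasi-order finite graphs (see \cite{rs23}). The \emph{$c$-chain} of length $k$ is a path of length $k$ with every edge replaced by $c+1$ parallel edges. Let $\G(c,k,w)$ be the class of graphs of tree-width at most $w$ in which the $c$-chain of length $k$ has no $c$-embedding.

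\begin{theorem}\label{thm:cong}
For all positive integers $c,k,w$, Statements 1 and 2 of Theorem~\ref{thm:main} hold for $\G(c,k,w)$ ordered by label-respecting $c$-embeddings.
\end{theorem}

Excluding a $c$-chain is necessary. Give the two ends of every $c$-chain one label, and give the other vertices an incomparable label. A label-respecting $c$-embedding of a chain in a longer one maps ends to ends, and some inner vertex of the longer chain is not the image of a vertex. At least $c+1$ paths pass through that vertex, which is impossible. So the labelled $c$-chains form an infinite antichain.

\subsection{Outline of the proof and organization}

We follow the scheme of Robertson and Seymour \cite{rs4} and Thomas \cite{t89}: find a suitably linked tree-decomposition, and apply a tree theorem with a gap condition. For topological minors, disjoint paths between two cuts are not enough, since an edge can be stretched along a path while a branch vertex cannot. Liu and Thomas \cite{lt} showed how to overcome this. One should use cuts that consist of edges apart from a fixed set of vertices, and among cuts of equal order one should prefer those with more edges. We take these ideas from them.

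The new step is the way we obtain such cuts. We subdivide every edge, and then replace each subdividing vertex by a clique of size $M$ and each original vertex by a clique of size $cM+1$. In Section~\ref{sec:chains} we show that if a linked sequence of cuts of this blow-up contains the cliques of many original vertices, then the graph has a long chain. In Section~\ref{sec:link} we deduce that any lean tree-decomposition of the blow-up of small width has the cuts we need. This takes the place of the extremal argument in \cite[Section 5]{lt}, which relies on finiteness.

Section~\ref{sec:tree} proves the tree theorem and is independent of Sections~\ref{sec:chains} and~\ref{sec:link}. Theorems~\ref{thm:main} and~\ref{thm:cong} are proved in Section~\ref{sec:embed}. Theorem~\ref{thm:blocks} is proved in Section~\ref{sec:blocks}, the only place where Theorem~\ref{thm:liu} is used.

\section{Terminology and tools}

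\subsection{Basic notation}

We write $[0,N]=\{0,1,\dots,N\}$. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A-B$ and $B-A$. Its \emph{order} is $|A\cap B|$.

Trees are graph-theoretic trees, possibly infinite, so a node of a rooted tree has finitely many ancestors. A node counts as its own ancestor and descendant. Given a map $\rho$ from the nodes of a rooted forest to $[0,N]$, we say that $s$ \emph{precedes} $t$, and write $s\pre t$, if $s$ is an ancestor of $t$ and $\rho(s)=\rho(t)\le\rho(u)$ for every node $u$ on the path from $s$ to $t$. This is a partial order, and the nodes preceding a given node form a finite chain in it.

\subsection{Tree-decompositions}

A \emph{tree-decomposition} $(T,\X)$ of $G$ assigns to each node $t$ of a tree $T$ a \emph{bag} $X_t\subseteq V(G)$, so that the ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a nonempty subtree. The graph has \emph{tree-width} at most $w$ if this can be done with bags of size at most $w+1$.

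Suppose that $T$ is rooted. We write $S_t$ for the intersection of $X_t$ with the bag of the parent of $t$, with $S_t=\emptyset$ at the root. For a vertex $x$, let $\tp(x)$ be the node nearest the root whose bag contains $x$. Thus $\tp(x)=t$ if and only if $x\in X_t-S_t$. If $s$ is an ancestor of $t$, let $D(s,t)$ be the set of descendants of $s$ that are not descendants of $t$, and let
\[U(s,t)=\{x:\tp(x)\in D(s,t)\}.\]
Note that $S_s\cap U(s,t)=\emptyset$.

A tree-decomposition is \emph{lean} if for all nodes $t_1,t_2$ and all sets $Z_1\subseteq X_{t_1}$, $Z_2\subseteq X_{t_2}$ of the same finite size $p$, either there are $p$ disjoint paths from $Z_1$ to $Z_2$, or some edge $ss'$ on the path of $T$ from $t_1$ to $t_2$ has $|X_s\cap X_{s'}|<p$.

\begin{theorem}[Thomas \cite{t90}, K\v{r}\'{\i}\v{z} and Thomas \cite{kt}; see also \cite{ajkp}]\label{thm:lean}
Every finite or infinite graph of tree-width at most $w$ has a lean tree-decomposition with bags of size at most $w+1$.
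\end{theorem}

\subsection{Better-quasi-ordering}\label{sec:bqo}

For an infinite $A\subseteq\mathbb N$, let $[A]^\omega$ be the set of infinite subsets of $A$. For $X\in[A]^\omega$, let $X^-=X-\{\min X\}$. An \emph{array} is a function $f$ on some $[A]^\omega$ such that every $X$ has a finite initial segment that determines $f(X)$. In particular, an array has countable range. A \emph{restriction} of $f$ is its restriction to $[B]^\omega$ for an infinite $B\subseteq A$. An array in a quasi-order $Q$ is \emph{bad} if $f(X)\not\le f(X^-)$ for all $X$, and $Q$ is a \emph{bqo} if it has no bad array. Every bqo is a wqo. For a relation $R$ and arrays $f,g$, we write $f\mathrel{R}g$ if the domain of $g$ is contained in that of $f$ and $f(X)\mathrel{R}g(X)$ on the domain of $g$.

Let $\Fam(Q)$ consist of all indexed families of elements of $Q$. We put $(q_i)_{i\in I}\le(q'_j)_{j\in J}$ if there is an injection $\iota:I\to J$ with $q_i\le q'_{\iota(i)}$ for all $i$. Let $\Fin(Q)$ consist of the finite families. We use the following known results.
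\begin{itemize}
\item[(B1)] An array with finitely many values has a constant restriction \cite{gp}.
\item[(B2)] Let $\le'$ be a well-founded partial order on $Q$ contained in $\le_Q$. For every bad array $f_0$ there is a bad array $f$ with $f_0\ge' f$ such that no bad array $g$ satisfies $f>'g$. This is the minimal bad array lemma \cite{nw65,simpson}; see also \cite{fps}.
\item[(B3)] For every bad array $f$ in $\Fam(Q)$ there is a bad array $g$ in $Q$, with domain contained in that of $f$, such that $g(X)$ is always a term of $f(X)$ \cite{nw68,simpson}. In particular, $\Fam(Q)$ is a bqo if $Q$ is.
\item[(B4)] If $Q$ is a wqo, then so is $\Fin(Q)$ \cite{higman}.
\end{itemize}
In \cite{simpson}, (B3) is stated for transfinite sequences; our version follows by well-ordering the index sets. The arrays there are Borel, which makes no difference, since every Borel array has a restriction that is an array in our sense.

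By (B1), every array $f$ in a bqo has a restriction on which $f(X)\le f(X^-)$ always holds. Finite quasi-orders and well-orders are bqos. Finite unions and finite products preserve both wqos and bqos.

We regard a sequence as a function on an infinite subset of $\mathbb N$, and call it \emph{bad} if $f(i)\not\le f(j)$ whenever $i<j$. Then (B2) also holds for sequences, by the argument of \cite{nw63}. Indeed, choose $i_1<i_2<\cdots$ and the values $f(i_n)$ in turn, so that each initial part extends to a bad sequence $f'$ with $f_0\ge'f'$, and so that $f(i_n)$ is $\le'$-minimal subject to this. Suppose $g$ is bad, $f>'g$, and $i_n$ is the first index of $g$. Then $f(i_1),\dots,f(i_{n-1})$ followed by $g$ is bad, contrary to the choice of $f(i_n)$.

\section{Finding chains in a blow-up}\label{sec:chains}

In this section we show that, when long chains are excluded, the cuts in a linked sequence consist of edges apart from a set of bounded size. Throughout, $G$ is loopless and $c,k,M$ are positive integers.

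\subsection{Concatenating paths}

\begin{lemma}\label{lem:concat}
Let $v_0,\dots,v_k$ be distinct vertices and $G_1,\dots,G_k$ finite subgraphs of $G$. Suppose that each $G_j$ contains $c+1$ edge-disjoint paths from $v_{j-1}$ to $v_j$, and that the sets $V(G_j)-\{v_{j-1},v_j\}$ are pairwise disjoint and avoid $v_0,\dots,v_k$. Then the $c$-chain of length $k$ has a $c$-embedding in $G$.
\end{lemma}

\begin{proof}
Choose the paths in $G_j$ with the fewest edges in total, and orient them from $v_{j-1}$ to $v_j$. Their union has no directed cycle, since deleting one would leave an integral flow of value $c+1$ with fewer edges. Concatenating, we obtain $c+1$ edge-disjoint directed paths through $v_0,\dots,v_k$ whose union is acyclic. Hence the vertices common to all these paths occur in the same order $u_0,\dots,u_\ell$ on each, and $\ell\ge k$. Every other vertex lies on at most $c$ of the paths. The subpaths from $u_{j-1}$ to $u_j$, for $1\le j\le k$, give the $c$-embedding.
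\end{proof}

\subsection{Strips}

Let $H=H(G)$ be the graph on $V(G)\cup E(G)$ in which each $e\in E(G)$ is adjacent to its two ends. Paths of $H$ with both ends in $V(G)$ correspond to paths of $G$ of half the length.

Take disjoint sets $K_x$ for $x\in V(H)$, with
\[|K_e|=M\quad(e\in E(G)),\qquad |K_v|=cM+1\quad(v\in V(G)).\]
The \emph{blow-up} $\widehat G$ is the graph on their union in which distinct vertices $y\in K_x$ and $y'\in K_{x'}$ are adjacent if $x=x'$ or $xx'\in E(H)$. Write $\pi(y)=x$ for $y\in K_x$. Then $\pi$ projects paths of $\widehat G$ to walks of $H$, once consecutive repetitions are deleted. The \emph{residue} of a set $Y\subseteq V(\widehat G)$ is
\[\res(Y)=Y-\bigcup\{K_e:e\in E(G),\ K_e\subseteq Y\}.\]

A \emph{strip of order $p$} is a sequence $(A_1,B_1),\dots,(A_n,B_n)$ of separations of $\widehat G$ of finite order $p$, with $A_1\subseteq\dots\subseteq A_n$ and $B_1\supseteq\dots\supseteq B_n$, together with $p$ disjoint paths from $Y_1$ to $Y_n$, where $Y_i=A_i\cap B_i$. Each of these paths meets each $Y_i$. By counting, it does so exactly once, and the paths cover $Y_i$. The vertices of a path before its vertex in $Y_i$ lie in $A_i-B_i$, and those after it lie in $B_i-A_i$. In particular, each path meets $Y_1,\dots,Y_n$ in this order, possibly several at the same vertex.

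\begin{lemma}\label{lem:strip}
If the $c$-chain of length $k$ has no $c$-embedding in $G$, then every strip of order $p$ satisfies $\left|\bigcup_{i=1}^n\res(Y_i)\right|\le 2p+kp2^p$.
\end{lemma}

\begin{proof}
Let $W$ be the set of all $v\in V(G)$ such that $K_v\subseteq Y_i$ for some $i$.

\claim{1} If $y\in\res(Y_i)-(Y_1\cup Y_n)$, then $\pi(y)\in W$.
\pfclaim{1}
The vertex $y$ is an inner vertex of a path of the strip, so it has a neighbor in $A_i-B_i$ and a neighbor in $B_i-A_i$. Every vertex of $K_{\pi(y)}$ is equal or adjacent to each of these neighbors, and hence lies in $A_i\cap B_i$. So $K_{\pi(y)}\subseteq Y_i$. Since $y\in\res(Y_i)$, we have $\pi(y)\notin E(G)$.\done

\claim{2} $|W|\le k2^p$.
\pfclaim{2}
For $v\in W$, exactly $cM+1$ paths of the strip meet $K_v$. If $|W|>k2^p$, then this is the same set $\mathcal P$ of paths for $k+1$ distinct vertices $v_0,\dots,v_k\in W$. Choose $i_j$ with $K_{v_j}\subseteq Y_{i_j}$. A path meets each $Y_i$ only once, so these indices are distinct, and we may assume $i_0<\dots<i_k$.

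For $1\le j\le k$, each member of $\mathcal P$ has a subpath from $K_{v_{j-1}}$ to $K_{v_j}$ whose inner vertices lie in
\[I_j=(B_{i_{j-1}}-A_{i_{j-1}})\cap(A_{i_j}-B_{i_j}).\]
The set $I_j$ is disjoint from $Y_{i_0},\dots,Y_{i_k}$. If $j<j'$, then $I_j\subseteq A_{i_j}-B_{i_j}$ and $I_{j'}\subseteq B_{i_j}-A_{i_j}$, so no clique meets both. Hence the sets $\pi(I_j)$ are pairwise disjoint and avoid $v_0,\dots,v_k$.

Project the $cM+1$ subpaths for $j$, and shorten each resulting walk to a path. This gives $cM+1$ paths of $G$ from $v_{j-1}$ to $v_j$, not necessarily distinct. Let $G_j$ be their union. An edge $e$ lies on at most $|K_e|=M$ of them, so no set of $c$ edges meets them all. By Menger's theorem, $G_j$ has $c+1$ edge-disjoint paths from $v_{j-1}$ to $v_j$. Now Lemma~\ref{lem:concat} gives a contradiction.\done

The lemma follows, since $|Y_1\cup Y_n|\le2p$ and $|K_v|\le p$ for $v\in W$.
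\end{proof}

\section{Linking the cuts}\label{sec:link}

We now prove the structure theorem. Let $G$ be loopless, let $(T,\X)$ be a rooted tree-decomposition of $H=H(G)$, and let $s$ be an ancestor of $t$. A \emph{$c$-linkage from $s$ to $t$} is a family $(L_x:x\in S_s)$ of paths in $H$ such that
\begin{itemize}
\item[(L1)] $L_x$ starts at $x$, and sending $x$ to the last vertex of $L_x$ is a bijection from $S_s$ to $S_t$,
\item[(L2)] $L_x$ has just one vertex if $x\in V(G)$, and ends in $E(G)$ if $x\in E(G)$,
\item[(L3)] all vertices of $L_x$ other than $x$ lie in $U(s,t)$, and
\item[(L4)] each element of $E(G)$ lies on at most one of the paths, and each element of $V(G)$ on at most $c$.
\end{itemize}
If $u$ is a descendant of $t$, then $S_s$, $U(s,t)$ and $U(t,u)$ are pairwise disjoint. So $c$-linkages from $s$ to $t$ and from $t$ to $u$ concatenate to a $c$-linkage from $s$ to $u$.

\begin{theorem}\label{thm:structure}
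For all positive integers $c,k,w,m$ there is an integer $N$ with the following property. For every loopless $G\in\G(c,k,w)$ there are a rooted tree-decomposition $(T,\X)$ of $H(G)$ with bags of size at most $N$, maps $\rho,\chi:V(T)\to[0,N]$, and a linear ordering of each $S_t$, such that whenever $s\pre t$ and $\chi(s)=\chi(t)$, there is a $c$-linkage from $s$ to $t$ in which
\begin{itemize}
\item the $i$-th element of $S_s$ is joined to the $i$-th element of $S_t$ for every $i$, and
\item every path has length divisible by $2m$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $w\ge2$. Let $M=2(w+1)$ and $p_0=(w+1)(cM+1)$, so that $p_0\le cM^2$. Adding a leaf with bag $\{u,v,e\}$ for each edge $e=uv$ turns a tree-decomposition of $G$ into one of $H$. So $H$ has tree-width at most $w$. Replacing each $x$ by $K_x$ shows that $\widehat G$ has tree-width less than $p_0$.

By Theorem~\ref{thm:lean}, $\widehat G$ has a lean tree-decomposition with a tree $T$ and bags $\widehat X_t$ of size at most $p_0$. Root $T$ arbitrarily. Let $B_t$ be the union of the bags at descendants of $t$, let $A_t$ be the union of the other bags, and let $\widehat S_t=A_t\cap B_t$. For a non-root node, $\widehat S_t$ is the intersection of $\widehat X_t$ with the bag of its parent. Define
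\[\rho(t)=|\widehat S_t|,\qquad X_t=\{x\in V(H):K_x\subseteq\widehat X_t\}.\]
Every finite clique lies in a bag, and a nonempty intersection of subtrees is a subtree. So $(T,\X)$ is a tree-decomposition of $H$, and $S_t=\{x:K_x\subseteq\widehat S_t\}$.

If $t_1\pre\dots\pre t_n$, then leanness gives $\rho(t_1)$ disjoint paths from $\widehat S_{t_1}$ to $\widehat S_{t_n}$. Thus the separations $(A_{t_i},B_{t_i})$ form a strip of order $\rho(t_1)\le p_0$.

\claim{1} If $s\pre t$ and $\res(\widehat S_s)=\res(\widehat S_t)$, then there is a $c$-linkage from $s$ to $t$.
\pfclaim{1}
Let $R$ be the common residue. Both $S_s\cap V(G)$ and $S_t\cap V(G)$ equal $Z=\{v\in V(G):K_v\subseteq R\}$. The sets $F_s=S_s\cap E(G)$ and $F_t=S_t\cap E(G)$ both have size $r=(\rho(s)-|R|)/M$, and $r\le p_0/M\le cM$.

Consider the strip given by $s$ and $t$. Its paths that start in $R$ have one vertex. The other $rM$ paths project to walks from $F_s$ to $F_t$. Let $H_0$ be the union of these walks, a finite subgraph of $H$.

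Let $y$ be a vertex of one of these $rM$ paths, other than its first vertex. Then $y\notin A_s$, so $\tp(\pi(y))$ is a descendant of $s$. Also, either $y\notin B_t$, or $y$ is the last vertex and $\pi(y)\in S_t$. In both cases $\tp(\pi(y))$ is not a descendant of $t$. Hence $V(H_0)\subseteq F_s\cup U(s,t)$.

Give the elements of $V(G)$ capacity $c$ and those of $E(G)$ capacity $1$. Suppose that a set of $a$ elements of $V(G)$ and $b$ elements of $E(G)$ meets all paths of $H_0$ from $F_s$ to $F_t$, and that $ca+b\le r-1$. The corresponding cliques meet all $rM$ disjoint paths, so
\[rM\le a(cM+1)+bM\le(r-1)M+a.\]
Thus $a\ge M$, and $r>ca\ge cM$, a contradiction.

By Menger's theorem with vertex capacities, $H_0$ has $r$ paths from $F_s$ to $F_t$ that respect the capacities. Their first vertices exhaust $F_s$, and their last vertices exhaust $F_t$. So every vertex of a path other than its first lies outside $F_s$, and hence in $U(s,t)$. Adding the one-vertex paths at $Z$ gives the $c$-linkage.\done

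For a node $t$, let $t_1,\dots,t_n=t$ be the nodes preceding $t$, starting from the one nearest the root. List the distinct sets among $\res(\widehat S_{t_1}),\dots,\res(\widehat S_{t_n})$ in order of first appearance. Let $\chi_0(t)$ be the position of $\res(\widehat S_t)$ in this list. By Lemma~\ref{lem:strip}, these sets are subsets of one set of size at most $2p_0+kp_02^{p_0}$, so $\chi_0$ is bounded in terms of $c,k,w$. If $s\pre t$, then the list for $s$ is an initial segment of the list for $t$. Hence Claim 1 applies whenever $s\pre t$ and $\chi_0(s)=\chi_0(t)$.

We order the sets $S_t$ by induction on the distance from the root. Suppose that some $s\ne t$ has $s\pre t$ and $\chi_0(s)=\chi_0(t)$. Take the nearest such $s$, fix a $c$-linkage from $s$ to $t$, and use it to transfer the ordering of $S_s$ to $S_t$. If there is no such $s$, order $S_t$ arbitrarily. For any $s\pre t$ with $\chi_0(s)=\chi_0(t)$, concatenating the fixed linkages now gives an order-preserving $c$-linkage $\mathcal L(s,t)$. Here $\mathcal L(t,t)$ consists of one-vertex paths.

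Finally, let $t^\circ$ be the node nearest the root with $t^\circ\pre t$ and $\chi_0(t^\circ)=\chi_0(t)$. Let $\chi(t)$ encode $\chi_0(t)$ and the ordered list of the lengths of the paths of $\mathcal L(t^\circ,t)$ modulo $2m$. The number of possible values is bounded in terms of $c,k,w,m$; choose $N\ge p_0$ at least this large. If $s\pre t$ and $\chi(s)=\chi(t)$, then $s^\circ=t^\circ$, and $\mathcal L(t^\circ,t)$ is the concatenation of $\mathcal L(s^\circ,s)$ and $\mathcal L(s,t)$. So all paths of $\mathcal L(s,t)$ have length divisible by $2m$.
\end{proof}

\section{A lemma on infinite trees}\label{sec:tree}

The result of this section, Theorem~\ref{thm:tree}, is a variant of Friedman's tree theorem with a gap condition \cite{gap} and of its infinite version due to Thomas \cite{t89}. We need a form that allows label pairs, so we include a proof.

\subsection{Choosing a bad array}

The next lemma plays the role of the tree lemmas in \cite[Section 2]{rs4}.

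\begin{lemma}\label{lem:minimal}
Let $P$ be a quasi-order, let $\rho:P\to[0,N]$, and let $\to$ be a relation on $P$ with no infinite walk $x_0\to x_1\to\cdots$. Suppose that $x_n\le x_0$ whenever $x_0\to\dots\to x_n$ and $\rho(x_0)=\rho(x_n)\le\rho(x_i)$ for all $i$.
\begin{enumerate}
\item If $P$ is not a bqo, then there is a bad array $f$ such that no bad array $g$ satisfies $f\to g$.
\item If $P$ is not a wqo and every element has finitely many out-neighbors, then there is a bad sequence such that the set of all out-neighbors of its terms is a wqo.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x\Rightarrow y$ if there is a walk $x=x_0\to\dots\to x_n=y$ with $n\ge1$ and $\rho(x_i)\ge\rho(x)$ for all $i<n$. Then
\begin{equation}\label{eq:trans}
x\Rightarrow y,\quad y\Rightarrow z\quad\text{and}\quad\rho(y)\ge\rho(x)\qquad\text{imply}\qquad x\Rightarrow z.
\end{equation}
Put $x>'y$ if $x\Rightarrow y$ and $\rho(x)=\rho(y)$. By \eqref{eq:trans} and the hypotheses, $\le'$ is a well-founded partial order contained in $\le$.

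Call a bad array $f$ \emph{uniform} if $\rho$ is constant on its range, and denote the constant by $\rho(f)$. By (B1), every bad array has a uniform restriction. Call a uniform $f$ \emph{safe} if $\rho(g)\ge\rho(f)$ for every uniform $g$ with $f\Rightarrow g$. A uniform array with the least possible value of $\rho$ is safe. So we may choose a safe $f_0$ with $\rho(f_0)$ maximum. Let $f$ be obtained from $f_0$ by (B2). Then $f$ is uniform, $\rho(f)=\rho(f_0)$, and $f$ is safe by \eqref{eq:trans}.

Suppose that some bad $g$ satisfies $f\to g$. Then there is a uniform $g$ with $f\Rightarrow g$; choose one with $\rho(g)$ minimum. We have $\rho(g)\ge\rho(f)$ since $f$ is safe. Equality would give $f>'g$, so $\rho(g)>\rho(f)$. If $h$ is uniform and $g\Rightarrow h$, then $f\Rightarrow h$ by \eqref{eq:trans}, and so $\rho(h)\ge\rho(g)$. Thus $g$ is safe, contrary to the choice of $f_0$. This proves Statement 1.

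For Statement 2, the same argument with sequences gives a bad sequence $f$ such that no bad sequence $g$ satisfies $f\to g$. Suppose that the out-neighbors of the terms of $f$ contain a bad sequence. Its terms are distinct, and each term of $f$ has finitely many out-neighbors. So it has a subsequence $u_1,u_2,\dots$ with $f(i_n)\to u_n$ and $i_1<i_2<\cdots$. Setting $g(i_n)=u_n$ gives a contradiction.
\end{proof}

\subsection{Simulations}

A \emph{decorated forest} is a rooted forest $F$ with maps $\rho:V(F)\to[0,N]$, $\tau:V(F)\to\Theta$ and $\lambda:V(F)\to Q$. Here $\Theta$ is a finite set of \emph{types}, ordered by equality, and $Q$ is a quasi-order.

Given a quasi-ordering $R$ of $V(F)$, write $s\mathrel{R^*}t$ if $\tau(s)=\tau(t)$, $\lambda(s)\le\lambda(t)$, and there is an injection $\iota$ from the children of $s$ to the children of $t$ with $\tau(u)=\tau(\iota(u))$ and $u\mathrel{R}\iota(u)$ for all $u$. Then $R^*$ is a quasi-ordering, and it is monotone in $R$.

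Define relations $\preceq_\alpha$ for all ordinals $\alpha$ by recursion. We put $s\preceq_\alpha t$ if for every $\beta<\alpha$ and every $s'$ with $s\pre s'$, there is $t'$ with $t\pre t'$ and $s'\preceq_\beta^*t'$. By induction these are quasi-orderings. They decrease as $\alpha$ increases, so they are all equal from some ordinal $\kappa$ on. We call ${\preceq}={\preceq_\kappa}$ the \emph{simulation order}. Since ${\preceq_\kappa}={\preceq_{\kappa+1}}$, it has the following property.
\begin{itemize}
\item[(S)] $s\preceq t$ if and only if for every $s'$ with $s\pre s'$ there is $t'$ with $t\pre t'$ and $s'\preceq^*t'$.
\end{itemize}

\begin{theorem}\label{thm:tree}
Let $F$ be a decorated forest.
\begin{enumerate}
\item If $Q$ is a bqo, then $(V(F),\preceq)$ is a bqo.
\item If $(Q,Q_0)$ is a label pair and each component of $F$ has only finitely many nodes with labels outside $Q_0$, then $(V(F),\preceq)$ is a wqo.
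\end{enumerate}
\end{theorem}

\begin{proof}
Write $t\to u$ if $u$ is a child of a node $t'$ with $t\pre t'$. Suppose that $t_0\to\dots\to t_n$ and $\rho(t_0)=\rho(t_n)\le\rho(t_i)$ for all $i$. Then $t_0\pre t_n$. As $\pre$ is transitive, it follows that $t_n\preceq_\alpha t_0$ for every $\alpha$. This verifies the last hypothesis of Lemma~\ref{lem:minimal} in both applications below.

We first prove Statement 1. Let $P$ be the set of pairs $(t,\alpha)$ with $t\in V(F)$ and $\alpha\le\kappa$. Put $(s,\alpha)\le(t,\beta)$ if $\alpha\le\beta$ and $s\preceq_\alpha t$; this is a quasi-ordering. Put $\rho(t,\alpha)=\rho(t)$, and put $(t,\alpha)\to(u,\beta)$ if $t\to u$ and $\beta<\alpha$. There is no infinite walk in $P$. The pairs $(t,\kappa)$ form a copy of $(V(F),\preceq)$, so it suffices to show that $P$ is a bqo.

Suppose not, and let $f(X)=(t_X,\alpha_X)$ be the array from Statement 1 of Lemma~\ref{lem:minimal}. After a restriction, $\alpha_X\le\alpha_{X^-}$ for all $X$. Since $f$ is bad, $t_X\preceq_{\alpha_X}t_{X^-}$ fails. So there are $\beta_X<\alpha_X$ and $s_X$ with $t_X\pre s_X$ such that $s_X\preceq^*_{\beta_X}t'$ fails whenever $t_{X^-}\pre t'$. We choose $(s_X,\beta_X)$ as a function of $(f(X),f(X^-))$, so that it is an array. In particular, $s_X\preceq^*_{\beta_X}s_{X^-}$ fails for all $X$.

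After a further restriction, $\tau(s_X)$ is constant, $\beta_X\le\beta_{X^-}$, and $\lambda(s_X)\le\lambda(s_{X^-})$ for all $X$. Hence the required injection between the children of $s_X$ and those of $s_{X^-}$ does not exist. This means that
\[X\mapsto\bigl(((u,\beta_X),\tau(u)):u\text{ is a child of }s_X\bigr)\]
is a bad array in $\Fam(P\times\Theta)$. Apply (B3), and then use (B1) to make the type constant. We obtain a bad array $g(X)=(u_X,\beta_X)$ in $P$ with $u_X$ a child of $s_X$. Then $f\to g$, a contradiction.

Now we prove Statement 2. Call a node \emph{tame} if all its descendants have labels in $Q_0$, and \emph{wild} otherwise. Whether $s\preceq_\alpha t$ holds depends only on the decorated subtrees rooted at $s$ and $t$. So Statement 1, applied to the forest of tame nodes, shows that they form a bqo. It remains to show that the wild nodes form a wqo.

Suppose not. Each component has finitely many wild nodes, so Statement 2 of Lemma~\ref{lem:minimal} applies to the set of wild nodes. It gives a bad sequence $t_1,t_2,\dots$ whose wild out-neighbors form a wqo $U$. Let $W_i=\{t':t_i\pre t'\}$ and $W=\bigcup_iW_i$.

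A node of $W$ has a type, a label, a finite family of wild children, all in $U$, and a family of tame children. Applying (B3) and (B4) to the children together with their types, we see that $\preceq^*$ well-quasi-orders $W$ and better-quasi-orders the tame nodes of $W$. Each $W_i$ has finitely many wild nodes. So (B3) and (B4) also give $i<j$ with $W_i\le W_j$ in $\Fam(W,\preceq^*)$. By (S), $t_i\preceq t_j$, a contradiction.
\end{proof}

\section{From simulations to embeddings}\label{sec:embed}

In this section we encode graphs by decorated trees and show that a simulation between the roots yields an embedding. Fix $c,k,w,m$, and let $N$ be given by Theorem~\ref{thm:structure}.

\subsection{Encoding}

Let $G\in\G(c,k,w)$ be loopless, with a labelling $\phi:V(G)\to Q$. Take $(T,\X)$, $\rho$, $\chi$ and the orderings from Theorem~\ref{thm:structure}. Enumerate each bag $X_t$, beginning with $S_t$ in its given order. The type $\tau(t)$ records
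\begin{itemize}
\item the numbers $\rho(t)$, $\chi(t)$, $|S_t|$ and $|X_t|$,
\item which positions of $X_t$ hold elements of $V(G)$, and which pairs of positions are adjacent in $H(G)$, and
\item the position in the bag of the parent of $t$ of the $i$-th element of $S_t$, for each $i$.
\end{itemize}
The types belong to a finite set depending only on $N$.

Let $\lambda(t)$ be the list of the labels $\phi(v)$ for $v\in(X_t-S_t)\cap V(G)$, in order. It belongs to the disjoint union $Q^{\le N}$ of the products $Q^0,Q^1,\dots,Q^N$. We call $(T,\rho,\tau,\lambda)$ the \emph{encoding} of $(G,\phi)$.

\begin{lemma}\label{lem:embed}
Let $T$ and $T'$ be components of a decorated forest that are encodings of $(G,\phi)$ and $(G',\phi')$, with roots $r$ and $r'$. If $\tau(r)=\tau(r')$ and $r\preceq r'$, then there is a label-respecting $c$-embedding of $G$ in $G'$ in which every path has length congruent to $1$ modulo $m$.
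\end{lemma}

\begin{proof}
We use primes for objects belonging to $G'$. Define $h,g:V(T)\to V(T')$ by induction on the distance from $r$, starting with $h(r)=r'$. Suppose that $\tau(t)=\tau(h(t))$ and $t\preceq h(t)$. By (S), we can choose $g(t)$ with $h(t)\pre g(t)$ and $t\preceq^*g(t)$. Define $h$ on the children of $t$ to be an injection witnessing $t\preceq^*g(t)$. Thus, for every $t$,
\[\tau(t)=\tau(h(t))=\tau(g(t))\qquad\text{and}\qquad\lambda(t)\le\lambda(g(t)).\]

Let $\theta_t:X_t\to X'_{g(t)}$ be the bijection that preserves positions. It preserves adjacency, and it maps $V(G)\cap X_t$ into $V(G')$ and $E(G)\cap X_t$ into $E(G')$. For $x\in V(H(G))$, let $\theta(x)=\theta_{\tp(x)}(x)$. Write $U_t=U'(h(t),g(t))$.

\claim{1} The map $\theta$ is injective. The sets $U_t$ are pairwise disjoint and avoid the image of $\theta$.
\pfclaim{1}
The set of descendants of $h(t)$ contains the following pairwise disjoint sets: $D'(h(t),g(t))$, the singleton $\{g(t)\}$, and the set of descendants of $h(u)$ for each child $u$ of $t$. By induction, the sets $D'(h(t),g(t))$ and $\{g(t)\}$, over all $t\in V(T)$, are pairwise disjoint. If $\tp(x)=t$, then $\theta(x)\in X'_{g(t)}-S'_{g(t)}$, so $\tp'(\theta(x))=g(t)$. The claim follows, as each $\theta_t$ is injective.\done

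Let $t$ be a node with parent $p$. Since $h(t)\pre g(t)$ and these two nodes have the same type, Theorem~\ref{thm:structure} supplies a $c$-linkage from $h(t)$ to $g(t)$. If $x$ is the $i$-th element of $S_t$, let $L_{t,x}$ be the $i$-th path of this linkage. It ends at $\theta_t(x)$. It starts at $\theta_p(x)$, because $h(t)$ is a child of $g(p)$ and has the same type as $t$.

For $v\in V(G)$, each $L_{t,v}$ has one vertex by (L2). So $\theta_t(v)=\theta(v)$ whenever $v\in X_t$. Define $\eta(v)=\theta(v)$. This is an injection. It respects labels, because $\lambda(t)\le\lambda(g(t))$ for $t=\tp(v)$.

For $e\in E(G)$, let $C_e$ be the subgraph of $H(G')$ formed by $\theta(e)$ and all paths $L_{t,e}$ with $e\in S_t$.

\claim{2} Each $C_e$ is a tree that avoids $\eta(V(G))$. Each element of $E(G')$ lies in at most one $C_e$, and each element of $V(G')$ in at most $c$.
\pfclaim{2}
Starting from $\theta(e)$, add the paths $L_{t,e}$ in order of the distance of $t$ from $r$. The first vertex of $L_{t,e}$ is already present. Its other vertices lie in $U_t$ by (L3), so they are new by Claim 1. Hence $C_e$ is a tree. Moreover, $\theta(e)$ is its only vertex in the image of $\theta$, and a vertex of $U_t$ lies in $C_e$ only if $e\in S_t$ and the vertex lies on $L_{t,e}$. The claim now follows from Claim 1 and (L4).\done

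Let $e=uv$ be an edge of $G$. Choose nodes $a,b$ with $u,e\in X_a$ and $v,e\in X_b$. Every bag on the path from $a$ to $b$ contains $e$. The paths $L_{t,e}$ corresponding to the edges of that path concatenate to a trail in $C_e$ from $\theta_a(e)$ to $\theta_b(e)$. As $C_e$ is a tree, this trail is a path. Its length is divisible by $2m$, and its ends are adjacent to $\eta(u)$ and $\eta(v)$, respectively. Adding these two vertices gives a path of $H(G')$ of length $2$ modulo $2m$. Let $\eta(e)$ be the corresponding path of $G'$. By Claim 2, $\eta$ is the required $c$-embedding.
\end{proof}

\subsection{Graphs of bounded tree-width}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cong}]
An array or sequence of labelled members of $\G(c,k,w)$ involves countably many graphs. Delete their loops, and add to the label of each vertex the number of loops that it had. These numbers lie in a well-ordered set $K$ of cardinals. Replacing $Q$ and $Q_0$ by $Q\times K$ and $Q_0\times K$ preserves the hypotheses. An embedding that respects the new labels extends to the original graphs by mapping loops to loops. So we may assume that the graphs are loopless. Let $F$ be the disjoint union of their encodings.

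Suppose that $Q$ is a bqo and $f$ is an array of labelled graphs. Then $Q^{\le N}$ is a bqo, and so is $(V(F),\preceq)\times\Theta$ by Statement 1 of Theorem~\ref{thm:tree}. Hence for some $X$, the roots $r,r'$ of the encodings of $f(X),f(X^-)$ satisfy $r\preceq r'$ and $\tau(r)=\tau(r')$. Lemma~\ref{lem:embed} embeds $f(X)$ in $f(X^-)$, so $f$ is not bad.

Suppose that $(Q,Q_0)$ is a label pair and $G_1,G_2,\dots$ are admissibly labelled. Then $(Q^{\le N},Q_0^{\le N})$ is a label pair. A vertex $v$ contributes only to the label of $\tp(v)$, so each component of $F$ has finitely many nodes with labels outside $Q_0^{\le N}$. Statement 2 of Theorem~\ref{thm:tree} and Lemma~\ref{lem:embed} now embed $G_i$ in $G_j$ for some $i<j$.

Taking $c=1$ gives Theorem~\ref{thm:main}, and taking $m=1$ gives Theorem~\ref{thm:cong}.
\end{proof}

\section{Allowing large finite blocks}\label{sec:blocks}

It remains to combine Theorems~\ref{thm:liu} and~\ref{thm:main} along the block tree. In this section, an embedding is a label-respecting homeomorphic embedding, and every block has at least one edge.

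\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $G_1,G_2,\dots$ be disjoint labelled graphs as in the theorem. As above, we may assume that they are loopless. Add to $Q$ and $Q_0$ a new element $*$, incomparable with all others. Add to $G_i$ a vertex $r_i$ labelled $*$, and join it to one vertex of each component. The new edges are bridges, so the hypotheses still hold. An embedding between the new graphs maps the new vertex to the new vertex, and so restricts to the old graphs. We may therefore work with the new graphs.

For a block $B$ of $G_i$, let $r_B$ be its vertex nearest to $r_i$. For a vertex $v$, let $\B(v)$ be the set of blocks $B$ with $r_B=v$. The \emph{children} of $B$ are the members of $\B(v)$ for $v\in V(B)-\{r_B\}$. This makes the blocks into a rooted forest. Let $G_B$ be the union of the descendants of $B$, with $r_B$ relabelled $*$. Put $B\le B'$ if $G_B$ embeds in $G_{B'}$. Such an embedding maps $r_B$ to $r_{B'}$.

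Call $B$ \emph{tame} if $G_B$ has tree-width at most $w$ and all its labels are in $Q_0$, and \emph{wild} otherwise. By Theorem~\ref{thm:main}, the tame blocks form a bqo $\mathcal T$. A graph whose blocks all have tree-width at most $w$ itself has tree-width at most $w$. So a wild block has a descendant $B'$ such that either $B'$ has tree-width greater than $w$, or some vertex of $B'-r_{B'}$ has its label outside $Q_0$. Hence each $G_i$ has finitely many wild blocks. Write $\B_1(v)$ and $\B_0(v)$ for the wild and the tame members of $\B(v)$.

\claim{1} The set $\mathcal W$ of all wild blocks is a wqo.
\pfclaim{1}
Let $\rho(B)=0$ if $B$ is a bridge. Otherwise let $\rho(B)$ be one more than the value at the parent of $B$, or $1$ if there is no parent. Any two vertices of a block that is not a bridge lie on a cycle. So $k$ consecutive such blocks would contain a subdivided Robertson chain of length $k$. Thus $\rho$ takes values in $[0,k-1]$.

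For wild blocks, write $B\to B'$ if $B'$ is a child of $B$. Suppose that $B_0\to\dots\to B_n$ with $n\ge1$, and that $\rho(B_0)=\rho(B_n)\le\rho(B_i)$ for all $i$. Since $\rho$ does not increase at every step, some $B_i$ is a bridge. So $B_0$ and $B_n$ are bridges. Map $r_{B_n}$ to $r_{B_0}$, extend the edge of $B_n$ by a path in $B_0\cup\dots\cup B_{n-1}$ from $r_{B_n}$ to $r_{B_0}$, and fix the rest of $G_{B_n}$. This shows that $B_n\le B_0$.

Suppose that the claim fails. By Statement 2 of Lemma~\ref{lem:minimal}, there is a bad sequence $B_1,B_2,\dots$ in $\mathcal W$ whose wild children form a wqo $\mathcal U$. In $B_i$, give $r_{B_i}$ the label $(*,\emptyset,\emptyset)$. Give every other vertex $v$ the label $(q,\B_1(v),\B_0(v))$, where $q$ is its old label. By (B3) and (B4),
\[\bigl(Q\times\Fin(\mathcal U)\times\Fam(\mathcal T),\ \ Q_0\times\{\emptyset\}\times\Fam(\mathcal T)\bigr)\]
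is a label pair, and the new labellings are admissible for it.

Either infinitely many $B_i$ are finite, or infinitely many have tree-width at most $w$. By Theorem~\ref{thm:liu} in the first case and Theorem~\ref{thm:main} in the second, there are $i<j$ and an embedding $\eta$ of $B_i$ in $B_j$ that respects the new labels. For each $v\ne r_{B_i}$, the labels give an injection $\iota_v:\B(v)\to\B(\eta(v))$ with $B\le\iota_v(B)$ for all $B$. The graphs $G_{\iota_v(B)}$ meet one another and $B_j$ only in their roots. So $\eta$ and the embeddings of the graphs $G_B$ combine to show that $B_i\le B_j$, a contradiction.\done

By Claim 1, (B3) and (B4), the pairs $(\B_1(r_i),\B_0(r_i))$ lie in the wqo $\Fin(\mathcal W)\times\Fam(\mathcal T)$. So there are $i<j$ and an injection $\iota:\B(r_i)\to\B(r_j)$ with $B\le\iota(B)$ for all $B$. The corresponding embeddings all map $r_i$ to $r_j$, and their union embeds $G_i$ in $G_j$.
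\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ajkp} S. Albrechtsen, R. W. Jacobs, P. Knappe and M. Pitz, Linked tree-decompositions into finite parts, arXiv:2405.06753.

\bibitem{ding92} G. Ding, Subgraphs and well-quasi-ordering, J. Graph Theory 16 (1992), 489--502.

\bibitem{ding96} G. Ding, Excluding a long double path minor, J. Combin. Theory Ser. B 66 (1996), 11--23.

\bibitem{fps} A. Freund, F. Pakhomov and G. Sold\`a, The logical strength of minimal bad arrays, arXiv:2304.00278.

\bibitem{gp} F. Galvin and K. Prikry, Borel sets and Ramsey's theorem, J. Symbolic Logic 38 (1973), 193--198.

\bibitem{geo} A. Georgakopoulos, On better-quasi-ordering under graph minors, arXiv:2510.19285.

\bibitem{higman} G. Higman, Ordering by divisibility in abstract algebras, Proc. London Math. Soc. (3) 2 (1952), 326--336.

\bibitem{jia} B. Jia, Excluding long paths, arXiv:1503.08258.

\bibitem{kt} I. K\v{r}\'{\i}\v{z} and R. Thomas, The Menger-like property of the tree-width of infinite graphs, J. Combin. Theory Ser. B 52 (1991), 86--91.

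\bibitem{kruskal} J. B. Kruskal, Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture, Trans. Amer. Math. Soc. 95 (1960), 210--225.

\bibitem{laver} R. Laver, On Fra\"{\i}ss\'e's order type conjecture, Ann. of Math. 93 (1971), 89--111.

\bibitem{liu} C.-H. Liu, Graph Structures and Well-Quasi-Ordering, PhD thesis, Georgia Institute of Technology, 2014.

\bibitem{lt} C.-H. Liu and R. Thomas, Robertson's conjecture I. Well-quasi-ordering bounded tree-width graphs by the topological minor relation, arXiv:2006.00192.

\bibitem{mader} W. Mader, Wohlquasigeordnete Klassen endlicher Graphen, J. Combin. Theory Ser. B 12 (1972), 105--122.

\bibitem{nw63} C. St. J. A. Nash-Williams, On well-quasi-ordering finite trees, Proc. Cambridge Philos. Soc. 59 (1963), 833--835.

\bibitem{nw65} C. St. J. A. Nash-Williams, On well-quasi-ordering infinite trees, Proc. Cambridge Philos. Soc. 61 (1965), 697--720.

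\bibitem{nw68} C. St. J. A. Nash-Williams, On better-quasi-ordering transfinite sequences, Proc. Cambridge Philos. Soc. 64 (1968), 273--290.

\bibitem{rado} R. Rado, Partial well-ordering of sets of vectors, Mathematika 1 (1954), 89--95.

\bibitem{rs4} N. Robertson and P. D. Seymour, Graph minors. IV. Tree-width and well-quasi-ordering, J. Combin. Theory Ser. B 48 (1990), 227--254.

\bibitem{rs5} N. Robertson and P. D. Seymour, Graph minors. V. Excluding a planar graph, J. Combin. Theory Ser. B 41 (1986), 92--114.

\bibitem{rs20} N. Robertson and P. D. Seymour, Graph minors. XX. Wagner's conjecture, J. Combin. Theory Ser. B 92 (2004), 325--357.

\bibitem{rs23} N. Robertson and P. D. Seymour, Graph minors. XXIII. Nash-Williams' immersion conjecture, J. Combin. Theory Ser. B 100 (2010), 181--205.

\bibitem{simpson} S. G. Simpson, Bqo theory and Fra\"{\i}ss\'e's conjecture, Chapter 9 of R. Mansfield and G. Weitkamp, Recursive Aspects of Descriptive Set Theory, Oxford University Press, 1985.

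\bibitem{gap} S. G. Simpson, Nonprovability of certain combinatorial properties of finite trees, in Harvey Friedman's Research on the Foundations of Mathematics, North-Holland, 1985, 87--117.

\bibitem{t88} R. Thomas, A counter-example to `Wagner's conjecture' for infinite graphs, Math. Proc. Cambridge Philos. Soc. 103 (1988), 55--57.

\bibitem{t89} R. Thomas, Well-quasi-ordering infinite graphs with forbidden finite planar minor, Trans. Amer. Math. Soc. 312 (1989), 279--313.

\bibitem{t90} R. Thomas, A Menger-like property of tree-width: the finite case, J. Combin. Theory Ser. B 48 (1990), 67--76.

\bibitem{thomassen} C. Thomassen, Configurations in graphs of large minimum degree, connectivity, or chromatic number, Ann. New York Acad. Sci. 555 (1989), 402--412.

\end{thebibliography}

\end{document}
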